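\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cR}{{\cal R}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Resonant averaging for stochastic Schr\"odinger equations:
mixing and the sharp rate, uniformly in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
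\maketitle

\begin{abstract}
We study the limit $\nu\to0$ in the damped/driven equation
$$
u_t-i\Delta u+i\nu\rho|u|^{2q}u=-\nu f(-\Delta)u
+\sqrt\nu\,\frac d{dt}\sum_{k\in\Z^d}b_k\beta_k(t)e^{ik\cdot x},\quad x\in\T^d,
$$
where $f(\lambda)\ge\gamma(1+\lambda)^\alpha$, $\alpha\ge0$. Kuksin and Maiocchi
described this limit by a resonant effective equation. We prove that the effective
equation is globally well posed and mixing if $q(d-2)\le2+2\alpha$ (with strict
inequality when $\alpha=0$). In this range this settles their problem of mixing for
$q\ge2$, and it proves their conjecture on the cubic equation for $d\le6$.
If $q(d-2)<2+2\alpha$ and the $b_k$ do not decay too fast, the error of averaging is
$O(\nu)$ up to times $\nu^{-n}$, for any $n$. Under the usual a priori bound it is of
exact order $\nu$ on the whole half-line, and also for the stationary measures.
\end{abstract}

\tableofcontents

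\section{Introduction}
\subsection{Equations}
Consider on the torus $\T^d=\R^d/2\pi\Z^d$ the equation
\begin{equation}\label{nls}
u_t-i\Delta u+i\nu\rho|u|^{2q}u=-\nu f(-\Delta)u
+\sqrt\nu\,\frac d{dt}\sum_{k\in\Z^d}b_k\beta_k(t)e^{ik\cdot x},
\end{equation}
a basic model of weak turbulence. Here $q\ge1$ is an integer, $\rho>0$, $0<\nu\le1$,
and the real and imaginary parts of the $\beta_k$ are independent standard Wiener
processes. We put $\lan k\ran=(1+|k|^2)^{1/2}$, fix a real number $s>d/2$, $s\ge1$,
and always assume that
\begin{equation}\label{ass}
b_k>0,\qquad\sum\lan k\ran^{2s}b_k^2<\infty,\qquad
\gamma_k:=f(|k|^2)\ge\gamma\lan k\ran^{2\alpha},
\end{equation}
with some $\gamma>0$ and $\alpha\ge0$. The viscosity $f(\lambda)=\lambda+1$ has
$\alpha=1$, and the plain friction $f=\,$const has $\alpha=0$. No upper bound on $f$
is needed.

Let $p=2q+2$. For $\bk=(k_1,\dots,k_p)\in(\Z^d)^p$ set
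$\omega(\bk)=\sum_j(-1)^j|k_j|^2$, and let
$$
\cK=\Big\{\bk:\sum_j(-1)^jk_j=0\Big\},\qquad\cR=\{\bk\in\cK:\omega(\bk)=0\}.
$$
In the slow time $\tau=\nu t$ the Fourier coefficients $v=(v_k)$ of $u$ satisfy
\begin{equation}\label{v}
dv_k+i\nu^{-1}|k|^2v_k\,d\tau=\big(-\gamma_kv_k+P_k(v)\big)d\tau+b_k\,d\beta_k(\tau),
\end{equation}
$$
P_k(v)=-i\rho\sum_{\bk\in\cK,\ k_p=k}v_{k_1}\bar v_{k_2}\cdots v_{k_{p-1}} .
$$
We study this system in $h^s$, where $h^r$ is the real Hilbert space with the product
$\lan u,v\ran_r={\rm Re}\sum\lan k\ran^{2r}u_k\bar v_k$ and the norm $|\cdot|_r$.

\subsection{Effective equation for \eqref{v}}
The rotations $\Phi_tv=(e^{it|k|^2}v_k)$ are isometries of each $h^r$. If $v^\nu$
solves \eqref{v}, then its interaction representation
$a^\nu(\tau)=\Phi_{\tau/\nu}v^\nu(\tau)$ solves
\begin{equation}\label{a}
da=\big(-\Gamma a+Y(\tau/\nu,a)\big)d\tau+B\,dW,\qquad Y(t,a)=\Phi_tP(\Phi_{-t}a).
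\end{equation}
Here $\Gamma={\rm diag}\,\gamma_k$, $B={\rm diag}\,b_k$, and the processes
$W_k=\int_0^\tau e^{i|k|^2l/\nu}d\beta_k(l)$ have the same joint law as the $\beta_k$.
The actions $\frac12|v_k|^2$ and the resonant combinations of phases are the same for
$a^\nu$ and $v^\nu$. The field $Y$ is obtained from $P$ by multiplying each monomial by
$e^{it\omega(\bk)}$. Averaging in $t$ gives the {\it effective equation}
\begin{equation}\label{eff}
da=\big(-\Gamma a+R(a)\big)d\tau+B\,dW,\quad
R_k(a)=-i\rho\!\!\sum_{\bk\in\cR,\ k_p=k}\!\!a_{k_1}\bar a_{k_2}\cdots a_{k_{p-1}} .
\end{equation}
Unless stated otherwise, $v^\nu(0)=v_0\in h^s$ is non-random, and $a^0$ is the solution
of \eqref{eff} with the same $v_0$ and $W$. The law of $a^0$ does not depend on $\nu$.

\subsection{Averaging and mixing for damped/driven NLS}
Equation \eqref{eff} was introduced by Kuksin and Maiocchi \cite{KM13}; see also the
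revised version \cite{KM}. They take $\alpha=1$ and assume a priori estimates for
\eqref{v}, which include the following: the solutions are global, and
\begin{equation}\label{B}
\sup_{0<\nu\le1}\ \sup_{\tau\ge0}\ \E|v^\nu(\tau)|_s^n<\infty\qquad\forall\,n.
\end{equation}
This holds, for example, if $f(\lambda)=\lambda+1$, $q(d-2)<2$ and $s$ is an even
integer, both for the Cauchy problem and for stationary solutions
\cite[Section 2.1]{KM13}. Their main theorem says that on bounded time intervals the
actions and the resonant monomials of $v^\nu$ converge in law to those of $a^0$.
The stationary measures converge {\it if} \eqref{eff} has only one such measure.
Huang, Kuksin and Maiocchi \cite{HKM} extended the averaging to equations with
potentials. Huang and Kuksin \cite{HK} showed that the convergence is uniform in time
{\it if} the effective equation is mixing. These theorems give no rate.

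The mixing for \eqref{eff} is proved in \cite[Section 4.3]{KM} for $q=1$,
$f(\lambda)=\lambda+1$, $d\le3$. It is also known for $q=1$ with a strong enough
hyperviscosity, see \cite{KM,HK}. In the same section of \cite{KM} it is conjectured that for
$q=1$ and $f(\lambda)=\lambda+1$ the equation is well posed and mixing for all $d$,
and the case $q\ge2$ is stated to be open in every dimension. For \eqref{nls} itself,
with $q=1$, constant $f$ and {\it fixed} $\nu$, polynomial mixing is proved in \cite{DO} for
$d=1$ and, for much more degenerate forces than ours, in \cite{LLS} for $d=3$.

\subsection{Results}
We begin with a pathwise form of the averaging theorem. It needs no a priori estimates.

\begin{theorem}\label{t1}
Let $d,q,\alpha$ be arbitrary, $|v_0|_s\le M$ and
$\sigma_M=\inf\{\tau:|a^0(\tau)|_s\ge M\}$. Then for any $T>0$ and $n\ge1$
$$
\E\Big(1\wedge\sup_{\tau\le T\wedge\sigma_M}|a^\nu(\tau)-a^0(\tau)|_s\Big)^n
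\le C(n,M,T)\,\nu^n
$$
(the supremum is infinite if $a^\nu$ blows up on this interval).
\end{theorem}

Call the equation {\it subcritical} if $q(d-2)<2+2\alpha$, and {\it critical} if
$q(d-2)=2+2\alpha$ and $\alpha>0$.

\begin{theorem}\label{t2}
In the subcritical and critical cases eq.~\eqref{eff} has a unique global solution for
each $v_0\in h^s$, and a unique stationary measure $\mu$ in $h^s$. This measure is
$\Phi_t$-invariant, has full support, and for each $M$
$$
\sup_{|v_0|_s\le M}\|\cD a^0(\tau)-\mu\|_L^*\to0\quad\text{as}\quad\tau\to\infty .
$$
\end{theorem}

So in these cases $\sup_{\tau\le T}|a^\nu-a^0|_s=O(\nu)$ in probability. If $q(d-2)<2$,
we require of $f$ only that $\inf f>0$. For $f(\lambda)=\lambda+1$ the range is
$q(d-2)\le4$. It contains energy-supercritical equations, and the conjecture of
\cite{KM} follows for $d\le6$. The hypotheses of uniqueness and mixing in \cite{KM13,HK} can now be dropped:

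\begin{corollary}\label{c1}
Let the equation be subcritical or critical. If \eqref{B} holds, then
$\sup_{\tau\ge0}\|\cD a^\nu(\tau)-\cD a^0(\tau)\|^*_L\to0$ as $\nu\to0$. If stationary
solutions of \eqref{v} with laws $\mu^\nu$ satisfy \eqref{B}, then
$\mu^\nu\rightharpoonup\mu$.
\end{corollary}

The last theorem gives the exact rate of these convergences. Let $\cO_m$ be the set of
real functions $\phi$ on $h^s$ such that
$$
|\phi(0)|\le1,\qquad|\phi(u)-\phi(v)|\le|u-v|_s(1+|u|_s+|v|_s)^m .
$$
The actions belong to $\cO_1$, so the upper bounds below apply to the energy spectrum.

\begin{theorem}\label{t3}
Let the equation be subcritical. There is $\varkappa=\varkappa(d,q,s,\alpha)>0$ such
that if
\begin{equation}\label{low}
\inf_k\,b_k\exp(|k|^\varkappa)>0,
\end{equation}
then for any $v_0\in h^s$, $m,n\ge1$, all small enough $\nu$ and all $\phi\in\cO_m$ the
following holds, with $C,c>0$ independent of $\nu,\tau,\phi$.

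i) $|\E\phi(a^0(\tau))-\lan\phi,\mu\ran|\le Ce^{-c\tau}$.

ii) There is an event $\Omega_\nu$, $\PP(\Omega_\nu)\ge1-\nu^n$, on which $v^\nu$ exists for
$\tau\le\nu^{-n}$, and
$$
\sup_{\tau\le\nu^{-n}}\big|\E\chi_{\Omega_\nu}\phi(a^\nu(\tau))-\E\phi(a^0(\tau))\big|\le C\nu .
$$

iii) If \eqref{B} holds, then $|\E\phi(a^\nu(\tau))-\E\phi(a^0(\tau))|\le C\nu$ for all
$\tau\ge0$, and
$$
c\nu\le\sup_{\tau\ge0}\|\cD a^\nu(\tau)-\cD a^0(\tau)\|_L^*\le C\nu .
$$
If stationary solutions with laws $\mu^\nu$ satisfy \eqref{B}, then
$|\lan\phi,\mu^\nu-\mu\ran|\le C\nu$ and
$$
c\nu\le\|\mu^\nu-\mu\|_L^*\le C\nu .
$$
\end{theorem}

Condition \eqref{low} allows any power decay of the $b_k$, as well as some $C^\infty$ forces.
We do not know if it can be removed. The conjecture of \cite{KM} remains open for $d\ge7$,
where the quadratic integrals of the resonant system are supercritical with respect to scaling.

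The averaging theorems are proved in Section~\ref{s3}. The mixing properties which they
use are proved in Section~\ref{s4}, relying only on Section~\ref{s2} and the Appendix.
\medskip

\noindent{\bf Notation and Agreement.}
$\cD\xi$ is the law of $\xi$, $\|\xi\|_n=(\E|\xi|^n)^{1/n}$, $\chi_Q$ is the indicator of
$Q$, and $\lan\phi,\mu\ran=\int\phi\,d\mu$. The distance $\|\mu_1-\mu_2\|^*_{L,r}$ is the
supremum of $\lan\phi,\mu_1-\mu_2\ran$ over functions on $h^r$ with
$\sup|\phi|+{\rm Lip}\,\phi\le1$. It is complete and metrises the weak convergence in
$h^r$; we omit $r$ if $r=s$. By $\Pi_N$ we denote the projection to the modes $|k|\le N$,
and by $\cM$ various continuous local martingales, with quadratic variations $[\cM]$.
An inequality $dF\le G\,d\tau+d\cM$ means that the drift of $F$ is at most $G$.
Constants may depend on $d,q,s,\rho,\gamma,\alpha,f$ and $(b_k)$, but never on $\nu$.

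\section{Preliminaries}\label{s2}
\subsection{Local solutions}\label{s21}
On $\cK$ we have $\lan k_p\ran\le p\max_{j<p}\lan k_j\ran$, and $h^r\subset\ell^1$ if
$r>d/2$. So by Young's inequality
\begin{equation}\label{alg}
\Big|\Big(\sum_{\bk\in\cK,\ k_p=k}\ \prod_{j<p}|v^j_{k_j}|\Big)_{k}\Big|_s
\le C\prod_{j<p}|v^j|_s .
\end{equation}
Hence $P$, $R$ and $Y(t,\cdot)$ are continuous polynomial maps of $h^s$, uniformly in $t$.
Solutions are understood in the mild sense. For \eqref{eff} this means
\begin{equation}\label{mild}
a(\tau)=e^{-\tau\Gamma}v_0+\int_0^\tau e^{-(\tau-l)\Gamma}R(a(l))\,dl+z(\tau),\quad
z(\tau)=\int_0^\tau e^{-(\tau-l)\Gamma}B\,dW .
\end{equation}
For a continuous scalar semimartingale $X$, integration by parts gives
\begin{equation}\label{parts}
\Big|\int_{\tau_0}^\tau e^{-\gamma_k(\tau-l)}dX(l)\Big|\le2\sup_{[\tau_0,\tau]}|X| .
\end{equation}
Thus $\sum\lan k\ran^{2s}\sup_{[0,T]}|z_k|^2<\infty$ a.s., and $z$ is continuous in $h^s$.
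The $z_k$ are independent non-degenerate Ornstein--Uhlenbeck processes. So the support of
$\cD z$ consists of all curves in $C([0,T],h^s)$ which vanish at $\tau=0$.

By the contraction principle, \eqref{mild} has a unique solution until its norm blows up,
and the same holds for \eqref{a}. By Gronwall's lemma the solution depends continuously on
$(v_0,z)$, uniformly near the solutions which stay in a given ball on $[0,T]$.

\subsection{Resonant sums}
We use the scale-invariant Strichartz estimate (Bourgain--Demeter \cite{BD}; in this form,
Killip--Vi\c san \cite[Theorem 1.1]{KV}): if $2(d+2)/d<n<\infty$ and
$r=\frac d2-\frac{d+2}n$, then
$\|e^{it\Delta}\Pi_Nu\|_{L^n([0,2\pi]\times\T^d)}\le CN^r\|u\|_{L^2}$ for $N\ge1$. By the
Littlewood--Paley inequality it implies that $\|e^{it\Delta}u\|_{L^n}\le C\|u\|_{H^r}$.
Its application to resonant sums is well known, cf.~\cite{HPTV}.

\begin{lemma}\label{lS}
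If $r_1,\dots,r_p\in(0,d/2)$ and $\sum r_j\ge qd-2$, then
$$
\sum_{\bk\in\cR}\prod_{j=1}^p|v^j_{k_j}|\le C\prod_{j=1}^p|v^j|_{r_j}.
$$
\end{lemma}
\begin{proof}
We may assume that the $v^j$ have finite supports. The sum is the mean value over $\T^{1+d}$
of $u_1\bar u_2\cdots\bar u_p$, where $u_j=\sum_k|v^j_k|e^{i(k\cdot x-|k|^2t)}$.
Define $n_j$ by $r_j=\frac d2-\frac{d+2}{n_j}$. Then $2(d+2)/d<n_j<\infty$ and
$\sum1/n_j\le1$. Apply the H\"older and Strichartz inequalities.
\end{proof}

The next estimates rest on the following consequence of the relation
$\sum(-1)^j\lan k_j\ran^2=0$, valid on $\cR$:
\begin{equation}\label{par}
\big|(-1)^i\lan k_i\ran^2+(-1)^j\lan k_j\ran^2\big|\le p\max_{l\ne i,j}\lan k_l\ran^2,
\qquad i\ne j .
\end{equation}
Set $\alpha_c=\frac12q(d-2)-1$ if $q(d-2)\ge2$, and $\alpha_c=-\frac14$ otherwise. Then
$\alpha>\alpha_c$ in the subcritical case, and $\alpha=\alpha_c\ge\frac12$ in the critical
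case.

\begin{lemma}\label{lE}
For $v\in h^s$ we have $\lan R(v),v\ran_1=0$ and, for $0\le\theta\le1$,
\begin{equation}\label{en}
|\lan R(v),v\ran_s|\le C|v|^2_{s+\alpha_c-\theta/2}\,|v|_{1+\theta}\,|v|_1^{2q-1}.
\end{equation}
\end{lemma}
\begin{proof}
Permuting the indices of equal parity, and exchanging the odd and even ones, we get
$$
\lan R(v),v\ran_s=\frac\rho p\,{\rm Im}\sum_{\bk\in\cR}\Psi(\bk)\,
v_{k_1}\bar v_{k_2}\cdots\bar v_{k_p},\qquad\Psi=\sum_j(-1)^j\lan k_j\ran^{2s}.
$$
The same formula holds with $1$ in place of $s$, and then $\Psi=0$.
Let $N_1\ge\dots\ge N_p$ be the numbers $\lan k_j\ran$ in decreasing order. Then
$N_1\le pN_2$, and
\begin{equation}\label{Psi}
|\Psi|\le CN_1^{2s-2}N_3^2
\end{equation}
(a bound familiar from modified energy estimates, cf.~\cite{ST}). Indeed, if the indices
of $N_1,N_2$ have equal parity, then $N_1^2\le pN_3^2$ by \eqref{par}. Otherwise
$N_1^{2s}$ and $N_2^{2s}$ enter $\Psi$ with opposite signs, and $N_1^2-N_2^2\le pN_3^2$.

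Now choose
$$
(r,r')=\begin{cases}
\big(\frac16,\ 1\wedge(\frac d2-\frac1{4q})\big)&\text{if }q(d-2)\le1,\\[2pt]
\big(\frac{q(d-2)-1}3,\ 1\big)&\text{if }2\le q(d-2)\le4,\\[2pt]
\big(\frac{qd-2}p,\ \frac{qd-2}p\big)&\text{if }q(d-2)>4,
\end{cases}
$$
and put $y=(2q-1)\max(r'-1,0)$. In all cases $r,r'\in(0,d/2)$,
$3r+(2q-1)r'\ge qd-2$ and $2\alpha_c=3r-1+y$. Therefore
$$
(N_1N_2)^{s+\alpha_c-\frac\theta2-r}N_3^{1+\theta-r}\prod_{j\ge4}N_j^{1-r'}
\ge cN_1^{2s-2}N_3^2\Big(\frac{N_1}{N_3}\Big)^{1-\theta+r+y}\ge c'|\Psi| .
$$
Split the sum according to the ordering of the $\lan k_j\ran$, replace $|\Psi|$ by the
left-hand side, and apply Lemma~\ref{lS}, with the exponent $r$ for the three largest
frequencies and $r'$ for the others.
\end{proof}

Fix $\delta=1\wedge\frac12(s-\frac d2)$. The next lemma says that $dR(v)$ is skew-symmetric
in $h^s$ up to a compact operator. It replaces the parabolic smoothing. Related
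splittings for the full NLS equation appear in \cite{CXZZ,LLS}.

\begin{lemma}\label{lD}
For $u,v\in h^s$ and $e=u-v$,
$$
|\lan R(u)-R(v),e\ran_s|\le C(|u|_s+|v|_s)^{2q}\,|e|_s\,|e|_{s-\delta}.
$$
\end{lemma}
\begin{proof}
It suffices to estimate $\lan dR(v)e,e\ran_s$. We have
$dR(v)e=-i\rho\big((q+1)T_1e+qT_2e\big)$, where, summing over $\bk\in\cR$ with $k_p=k$,
$$
(T_1e)_k=\sum e_{k_1}\bar v_{k_2}v_{k_3}\cdots v_{k_{p-1}},\qquad
(T_2e)_k=\sum v_{k_1}\bar e_{k_2}v_{k_3}\cdots v_{k_{p-1}} .
$$
In each term let $N$ be the largest $\lan k_j\ran$ among the factors $v,\bar v$. In $T_2$
we have $\lan k\ran\le CN$ by \eqref{par}. So Young's inequality gives
$|T_2e|_s\le C|v|_s^{2q}|e|_{s-\delta}$.

The operator $T_1$ is complex-linear, bounded and Hermitian in $h^0$. Hence
$\lan iT_1e,e\ran_s=\lan i(AT_1-T_1A)e,Ae\ran_0$, where $A={\rm diag}\lan k\ran^s$.
Since $|k-k_1|\le pN$, considering the cases $\lan k_1\ran\le N$ and $\lan k_1\ran>N$ we find
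$$
|\lan k\ran^s-\lan k_1\ran^s|\le C\big(N^s+N^\delta\lan k_1\ran^{s-\delta}\big).
$$
As $h^{s-\delta}\subset\ell^1$, Young's inequality gives
$|(AT_1-T_1A)e|_0\le C|v|_s^{2q}|e|_{s-\delta}$.
\end{proof}

\subsection{A priori estimates}\label{s23}
In this subsection the equation is subcritical or critical. Put, respectively,
$\eta=\frac{\alpha-\alpha_c}{s+\alpha}\in(0,1)$ or $\eta=\frac1{4\alpha}\in(0,\frac12]$, and
$$
\ell=1+q/\eta,\qquad H(v)=1+|v|_1^2,\qquad K_0(v)=H(v)^{\ell-1}|v|^2_{1+\alpha}.
$$
In the subcritical case use \eqref{en} with $\theta=0$ and
$|v|_{s+\alpha_c}\le|v|_{s+\alpha}^{1-\eta}|v|_0^\eta$. In the critical case use it with
$\theta=\frac12$ and
$$
|v|_{s+\alpha-1/4}\le|v|_{s+\alpha}^{1-\eta}|v|_s^\eta,\qquad
|v|_{3/2}\le|v|_{1+\alpha}^{2\eta}|v|_1^{1-2\eta}.
$$
By Young's inequality for products we obtain
\begin{equation}\label{flux}
\lan R(v),v\ran_s\le\frac\gamma2|v|^2_{s+\alpha}+
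\begin{cases}C|v|_1^{2\ell}&\text{(subcritical)},\\
CK_0(v)|v|_s^2&\text{(critical)}.\end{cases}
\end{equation}
With a large constant $C_0\ge1$ define
$$
\begin{array}{lll}
V=|v|_s^2+C_0H^\ell,&K=V^{2q}&\text{(subcritical)},\\[2pt]
V=\log(1+|v|_s^2)+C_0H^\ell,\quad&K=K_0&\text{(critical)},
\end{array}
$$
and $U=\exp(V^{1/(2\ell)})$. The functions $V,U$ are bounded on the balls of $h^s$ and
tend to infinity with $|v|_s$. We need estimates for the perturbed effective equation
\begin{equation}\label{w}
dw=\big(-\Gamma w+R(w)+g(\tau)\big)d\tau+B\,dW,\qquad|g|_s\le1,
\end{equation}
where $g$ is progressively measurable and $w(0)$ is $\cF_0$-measurable.

\begin{lemma}\label{lA}
1) Solutions of \eqref{w} are global. For $F=V$ or $F=U$ and $n\ge1$,
\begin{equation}\label{mom}
\Big\|\sup_{[\tau,\tau+1]}F(w)\Big\|_n\le C_n\big(1+e^{-c\tau}\|F(w(0))\|_n\big),
\qquad\tau\ge0 .
\end{equation}

2) There is $C_*$ such that if $|w(0)|_s\le1$ and $\Lambda\ge1$, then
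$$
\PP\Big\{\int_0^\tau K(w)\,dl\le C_*(\tau+\Lambda)\ \ \forall\,\tau\ge0\Big\}\ge1-C/\Lambda .
$$

3) If $z=0$ and $|v_0|_s\le M$, then the solution of \eqref{mild} satisfies
$|a(\tau)|^2_s\le C(M)e^{-\gamma\tau}$.
\end{lemma}
\begin{proof}
1) Summing Ito's formulas for the $|w_k|^2$, we get for $r=1,s$, up to the blow-up time,
$$
d|w|_r^2\le\big(-2\gamma|w|^2_{r+\alpha}+2\lan R(w),w\ran_r+2|w|_r+C\big)d\tau+d\cM,
\quad d[\cM]\le C|w|_r^2d\tau .
$$
For $r=1$ the nonlinear term vanishes. As $K_0\ge H^\ell-H^{\ell-1}$, it follows that
$$
dH^\ell\le(-cK_0-cH^\ell+C)\,d\tau+d\cM,\qquad d[\cM]\le CH^{2\ell-1}d\tau .
$$
In the subcritical case \eqref{flux} bounds the drift of $|w|_s^2$ by $-c|w|_s^2+CH^\ell$.
In the critical case it bounds the drift of $\log(1+|w|_s^2)$ by $-\gamma Q+CK_0+C$,
where, by H\"older's inequality,
$$
Q:=\frac{1+|w|^2_{s+\alpha}}{1+|w|^2_s}\ge\Big(\frac{1+|w|_s^2}H\Big)^{\alpha/s}
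\ge\frac\alpha s\big(\log(1+|w|_s^2)-\log H\big).
$$
So in both cases, if $C_0$ is large,
\begin{equation}\label{dV}
dV\le(-cV-cK_0+C)\,d\tau+d\cM,\qquad d[\cM]\le CV^{2-1/\ell}d\tau .
\end{equation}
Thus the drifts of $V^n$ and $U^n$ are at most $-cnV^n+C_nV^{n-1/\ell}$ and
$U^n(-cnV^{1/(2\ell)}+C_n)$. For $F=V,U$ this gives, with a smaller $c$,
\begin{equation}\label{dF}
dF^n\le(-cnF^n+C_n)\,d\tau+d\cM,\qquad d[\cM]\le C_nF^{2n}d\tau .
\end{equation}
Stopping at the exit times from large balls and using Fatou's lemma, we see that there is
no blow-up and that $\E(F^n(w(\tau))\,|\,\cF_0)\le e^{-cn\tau}F^n(w(0))+C_n$. Now
\eqref{dF} and the Burkholder inequality, conditioned on $\cF_0$, imply \eqref{mom}.

2) By \eqref{dV}, or by \eqref{dF} with $n=2q$, we have
$\int_0^\tau K\,dl\le C(1+\tau)+\cM(\tau)$, where $\E\cM(\tau)^2\le C\tau$. By Doob's inequality,
$$
\PP\{\exists\,\tau:\cM(\tau)>\tau+\Lambda\}\le
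\sum_{j\ge0}\PP\Big\{\sup_{\tau\le2^{j+1}\Lambda}\cM>2^j\Lambda\Big\}\le C/\Lambda .
$$

3) Now $\frac d{d\tau}|a|_1^2\le-2\gamma|a|^2_{1+\alpha}$. So $|a|_1\le Me^{-\gamma\tau}$ and
$\int_0^\infty K_0(a)\,d\tau\le C(M)$. It remains to use \eqref{flux} and Gronwall's lemma.
\end{proof}

\section{Averaging theorems for equation \eqref{v}}\label{s3}
\subsection{The non-resonant terms}
The process $a^\nu$ satisfies \eqref{mild} with the additional term
$$
\xi(\tau)=\int_0^\tau e^{-(\tau-l)\Gamma}\big(Y(l/\nu,a^\nu(l))-R(a^\nu(l))\big)dl
$$
on the right. We estimate it by one step of the Bogolyubov normal form. The damping is
included in the denominators, so that no derivatives are lost. Put $m_0=(2q+1)^2$.

\begin{lemma}\label{lN}
Let $\sigma$ be a stopping time such that on $[0,\sigma]$ the solution $a^\nu$ exists and is
bounded by a constant. Put $J_j=[j,j+1]\cap[0,\sigma]$ and
$Z_j=1+\sup_{J_j}|a^\nu|_s$, where $\sup\emptyset=0$. Then for $n\ge2$ and $j=0,1,\dots$
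$$
\Big\|\sup_{J_j}|\xi|_s\Big\|_n\le C_n\,\nu\sum_{i=0}^je^{-\gamma(j-i)}\|Z_i^{m_0}\|_n .
$$
\end{lemma}
\begin{proof}
For $\tau\in J_j$ let $\xi^j(\tau)$ be the part of the integral $\xi(\tau)$ over $[j,\tau]$.
As $\|e^{-t\Gamma}\|\le e^{-\gamma t}$, it suffices to show that
$\|\sup_{J_j}|\xi^j|_s\|_n\le C_n\nu\|Z_j^{m_0}\|_n$. Set
$$
G_k(\tau,a)=-i\rho\sum_{\bk\in\cK\setminus\cR,\ k_p=k}
\frac{e^{i\omega(\bk)\tau/\nu}\ a_{k_1}\bar a_{k_2}\cdots a_{k_{p-1}}}
{i\nu^{-1}\omega(\bk)-\gamma_{k_1}-\dots-\gamma_{k_{p-1}}} .
$$
Here $\omega(\bk)$ is a non-zero integer, so the coefficients are at most $\rho\nu$ in
modulus. By \eqref{alg} the $i$-th differential of $G$ in $a\in h^s$ has norm at most
$C\nu|a|_s^{2q+1-i}$. Apply Ito's formula to $G_k(\tau,\Pi_Na^\nu)$. In each monomial the
$\tau$-derivative and the drift $-\Gamma a$ together cancel the denominator. Letting
$N\to\infty$, we get on $J_j$
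$$
dG_k(\tau,a^\nu)=(Y_k-R_k)\,d\tau+F_k\,d\tau+d\cM_k .
$$
Here $F$ is the sum of $d_aG\,Y$ and the Ito correction, and $d\cM=d_aG\,B\,dW$. By
\eqref{ass}, $|F|_s\le C\nu Z_j^{4q+1}$, and the quadratic variation of $\cM$ in $h^s$ over
$J_j$ is at most $C\nu^2Z_j^{4q}$. We have
$$
\xi^j(\tau)=\int_j^\tau e^{-(\tau-l)\Gamma}\big(dG-F\,dl-d\cM\big).
$$
The term with $F$ clearly satisfies the required bound. So does the term with $\cM$, since
the Burkholder inequality holds for convolutions with a contraction semigroup in a Hilbert
space \cite{HS}.

For the first term let $a^*_k=\sup_{J_j}|a^\nu_k|$. By \eqref{a} and \eqref{parts}, if $\sigma\ge j$,
$$
a_k^*\le|a^\nu_k(j)|+\int_{J_j}|Y_k|\,dl+2b_k\sup_{[j,j+1]}|W_k-W_k(j)| .
$$
So $|a^*|_s\le CZ_j^{2q+1}+\zeta_j$, where all moments of $\zeta_j$ are finite and
independent of $j$. By \eqref{parts} the $k$-th component of the first term is at most
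$2\sup_{J_j}|G_k|$. By \eqref{alg} its $h^s$-norm is therefore at most $C\nu|a^*|_s^{2q+1}$.
\end{proof}

\subsection{Averaging for the initial-value problem}
{\it Proof of Theorem \ref{t1}.}
Let $\sigma=T\wedge\sigma_M\wedge\inf\{\tau:|a^\nu-a^0|_s\ge1\}$. The random variable in
brackets in the theorem equals $\sup_{[0,\sigma]}|a^\nu-a^0|_s$. For $\tau\le\sigma$,
$$
|a^\nu(\tau)-a^0(\tau)|_s\le|\xi(\tau)|_s+C(M)\int_0^\tau|a^\nu-a^0|_s\,dl .
$$
Apply Gronwall's lemma, and Lemma~\ref{lN} with $Z_j\le M+2$. \qed
\medskip

\noindent{\it Proof of Corollary \ref{c1}} (cf.~\cite{HK}).
Given $\eps>0$, take $M\ge|v_0|_s$ such that $\PP\{|v^\nu(\tau)|_s>M\}\le\eps$ for all
$\nu,\tau$. Consider initial data of norm at most $M$. By Theorem~\ref{t2} there is $T$ such
that $\|\cD a^0(\tau)-\mu\|^*_L\le\eps$ for $\tau\ge T$. By Theorem~\ref{t1} and \eqref{mom},
$\|\cD a^\nu(\tau)-\cD a^0(\tau)\|_L^*\le\eps$ for $\tau\le T$ and small $\nu$, uniformly
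in these data. As $\mu$ is $\Phi_t$-invariant,
\begin{equation}\label{rot}
\|\cD v^\nu(\tau)-\mu\|_L^*=\|\cD a^\nu(\tau)-\mu\|_L^* .
\end{equation}
The Markov property of \eqref{v} at time $\tau-T$ now shows that \eqref{rot} is at most $4\eps$
for all $\tau\ge T$, for the Cauchy problem as well as for the stationary solutions. \qed

\subsection{The rate on long time intervals}\label{s33}
Let $\fP_\tau$ be the Markov semigroup of \eqref{eff}. For functions on $h^s$ set
$\|\phi\|_U=|\phi|_U+[\phi]_U$, where
$$
|\phi|_U=\sup_x\frac{|\phi(x)|}{U(x)},\qquad
[\phi]_U=\sup_{0<|x-y|_s\le1}\frac{|\phi(x)-\phi(y)|}{|x-y|_s\,U(x)^2}.
$$
In the subcritical case $U(x)\ge\exp(|x|_s^{1/\ell})$, so this norm is bounded on $\cO_m$.
The following result is proved in Section~\ref{s42}.

\begin{proposition}\label{pG}
Let the equation be subcritical and let \eqref{low} hold with $\varkappa=\delta/(4q\ell)$. Then
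\begin{equation}\label{gap}
\|\fP_\tau\phi-\lan\phi,\mu\ran\|_U\le Ce^{-c\tau}\|\phi\|_U .
\end{equation}
If $w$ solves \eqref{w}, then for any $0\le\tau_0\le\tau$
\begin{equation}\label{pert}
\big|\E\phi(w(\tau))-\E\,\fP_{\tau-\tau_0}\phi(w(\tau_0))\big|
\le C\|\phi\|_U\|U(w(\tau_0))\|_4^2\sup_{l\ge\tau_0}\big\||g(l)|_s\big\|_4 .
\end{equation}
\end{proposition}

\noindent{\it Proof of the upper bounds in Theorem \ref{t3}.} Item i) follows from \eqref{gap}.
\smallskip

\noindent{\bf Step 1.} {\it Reduction to \eqref{w}.} We allow $v_0$ to depend on $\nu$, assuming
only that
\begin{equation}\label{big}
V(v_0)\le\nu^{-1/(4m_0)} .
\end{equation}
Let $\sigma$ be the first time when $|a^\nu|_s\ge\nu^{-1/(8q)}$ or $|\xi|_s\ge\nu^{1/2}$, and put
$$
g=\chi_{\tau<\sigma}\big(R(a^\nu)-R(a^\nu-\xi)\big).
$$
For $\tau<\sigma$ and small $\nu$ we have $|g|_s\le C(1+|a^\nu|_s)^{2q}|\xi|_s\le C\nu^{1/4}\le1$. Let $w$ be the
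global solution of \eqref{w} with this $g$ and $w(0)=v_0$. By uniqueness, $w=a^\nu-\xi$ on
$[0,\sigma]$. So $Z_j\le2+\sup_{[j,j+1]}V(w)^{1/2}$, and Lemmas \ref{lA} and \ref{lN} give
\begin{equation}\label{Zxi}
\|Z_j\|_n\le C_n\big(1+e^{-cj}V(v_0)\big)^{1/2},\quad
\Big\|\sup_{J_j}|\xi|_s\Big\|_n\le C_n\nu\big(1+e^{-cj}V(v_0)^{m_0}\big).
\end{equation}
By \eqref{big} these norms are $O(\nu^{-1/(8m_0)})$ and $O(\nu^{3/4})$. Since $m_0>q$,
Chebyshev's inequality shows that $\PP\{j\le\sigma\le j+1\}$ is smaller than any power of
$\nu$, uniformly in $j$. Hence
\begin{equation}\label{life}
\PP\{\sigma\le\nu^{-n}\}\le C_n\nu^{n+2}\qquad\forall\,n\ge1 .
\end{equation}

\noindent{\bf Step 2.} {\it Proof of ii).} Consider two situations:

(a) $v_0$ is fixed, $\tau_0=0$, and the constants may depend on $v_0$;

(b) $v_0$ satisfies \eqref{big}, $\tau_0=1/(2\nu)$, and the constants do not depend on $v_0$.

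\noindent In (b) the numbers $e^{-c\tau_0}U(v_0)$ and $e^{-c\tau_0}V(v_0)^{m_0}$ are bounded.
So in both situations, by \eqref{mom} and \eqref{Zxi}, for $\tau\ge\tau_0$ we have
$$
\|U(w(\tau))\|_4\le C,\qquad
\big\|\chi_{\tau<\sigma}|\xi(\tau)|_s\big\|_4+\big\||g(\tau)|_s\big\|_4\le C\nu .
$$
Let $\Omega_\nu=\{\sigma>\nu^{-n}\}$ and $\tau_0\le\tau\le\nu^{-n}$. On $\Omega_\nu$ we have
$|\phi(a^\nu)-\phi(w)|\le CU(w)^2|\xi|_s$, while
$\E\chi_{\Omega_\nu^c}|\phi(w(\tau))|\le C\nu$ by \eqref{life}. So \eqref{pert} implies
\begin{equation}\label{main}
\big|\E\chi_{\Omega_\nu}\phi(a^\nu(\tau))-\E\,\fP_{\tau-\tau_0}\phi(w(\tau_0))\big|\le C\nu .
\end{equation}
In situation (a) this is item ii).
\smallskip

\noindent{\bf Step 3.} {\it All times and stationary solutions.} Under \eqref{B}, an event of
probability $O(\nu^2)$ contributes $O(\nu)$ to $\E\phi(a^\nu(\tau))$ and to $\E\phi(v^\nu(\tau))$. So for
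$\tau\le1/\nu$ the bound in iii) follows from ii).

In situation (b) with $n=1$, relations \eqref{main} and \eqref{gap} give
$$
\big|\E\chi_{\Omega_\nu}\phi(a^\nu(1/\nu))-\lan\phi,\mu\ran\big|\le C\nu .
$$
Here we may replace $a^\nu$ by $v^\nu$, since $\cO_m$ and $\mu$ are $\Phi_t$-invariant.
Now take any solutions satisfying \eqref{B}, and $\tau\ge1/\nu$. Restart them at time
$\tau-1/\nu$ and apply the last estimate conditionally. By \eqref{B} and \eqref{life}, the
probability that \eqref{big} or $\Omega_\nu$ fails for the restarted solution is
$O(\nu^2)$. Therefore
\begin{equation}\label{late}
|\E\phi(v^\nu(\tau))-\lan\phi,\mu\ran|\le C\nu,\qquad\tau\ge1/\nu,
\end{equation}
and the same is true for $a^\nu$. With i), this proves the upper bounds in iii). \qed

\subsection{Sharpness of the rate}
We prove the lower bounds in Theorem~\ref{t3}. The idea is that $H$ is an integral of the
field $R$, but is convex along the trajectories of $P$. For a function $\psi$ write
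$\partial_P\psi(v)=d\psi(v)P(v)$, and take $\psi=\partial_PH$. This is a continuous polynomial
on $h^s$. Since $H$ is $\Phi_t$-invariant,
\begin{equation}\label{mean0}
\frac1{2\pi}\int_0^{2\pi}\psi(\Phi_{-t}v)\,dt=2\lan R(v),v\ran_1=0 .
\end{equation}
In terms of $u(x)=\sum v_ke^{ik\cdot x}$ the flow of $P$ is $u\mapsto ue^{-i\rho t|u|^{2q}}$.
Along it $|u|$ is constant, and $|\nabla u|^2$ becomes
$\big|\nabla u-i\rho tu\nabla|u|^{2q}\big|^2$. Hence
$$
\partial_P\psi(v)=\frac{2\rho^2}{(2\pi)^d}\int_{\T^d}|u|^2\,\big|\nabla|u|^{2q}\big|^2dx\ge0 .
$$
This continuous function is not identically zero. The measure $\mu$ has full support, and has all
moments by \eqref{mom}. So $0<\lan\partial_P\psi,\mu\ran<\infty$.

Let $\psi_N(v)=\psi(\Pi_Nv)\,\vartheta(|\Pi_Nv|_s^2/N)$, where $\vartheta\in C_0^\infty(\R)$ equals
one near zero. As $N\to\infty$, $\partial_P\psi_N\to\partial_P\psi$ pointwise, with a common polynomial
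majorant. Fix $N$ such that $c_0:=\lan\partial_P\psi_N,\mu\ran>0$. By Ito's formula for
\eqref{v}, the drift of $\psi_N(v^\nu)$ is $\nu^{-1}\phi+F$, where
$$
\phi=\frac d{dt}\Big|_{t=0}\psi_N\circ\Phi_{-t},\qquad F=\partial_P\psi_N+\cL\psi_N,
$$
and $\cL$ is the generator of $dv=-\Gamma v\,d\tau+B\,dW$. The function $\phi$ is bounded
and Lipschitz, and $F$ is a multiple of an element of some $\cO_m$. As $\mu$ is
$\Phi_t$-invariant, $\lan\phi,\mu\ran=0$. Since $\cL$ commutes with the rotations and $\psi_N$ has
zero average by \eqref{mean0}, also $\lan\cL\psi_N,\mu\ran=0$. Thus $\lan F,\mu\ran=c_0$.
As $\psi_N$ is bounded,
$$
\frac1T\int_0^T\E\big(\phi+\nu F\big)(v^\nu(\tau))\,d\tau\to0\quad\text{as}\quad T\to\infty .
$$
By \eqref{late}, $\E F(v^\nu(\tau))\ge c_0/2$ for small $\nu$ and $\tau\ge1/\nu$. So
$\limsup_{\tau\to\infty}|\E\phi(v^\nu(\tau))|\ge c_0\nu/2$, and
$$
\limsup_{\tau\to\infty}\|\cD v^\nu(\tau)-\mu\|_L^*\ge c\nu .
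$$
For stationary solutions this is the required bound. For the Cauchy problem the bound follows from it,
\eqref{rot} and Theorem~\ref{t2}. \qed

\section{Proof of Theorem \ref{t2} and Proposition \ref{pG}}\label{s4}
\subsection{Proof of the theorem}
Global solvability was proved in Lemma~\ref{lA}. By Section~\ref{s21}, the solutions
$a(\tau;x)$ of \eqref{eff}, $a(0;x)=x$, form a Feller process in $h^s$. We follow the
scheme ``stability and recurrence'' of \cite[Section 3.1]{KS}. The stability comes from a
feedback coupling, as in \cite{GMR,BKS}. Put $s_0=s$ in the subcritical case and $s_0=0$ in
the critical case.
\smallskip

\noindent{\bf Step 1.} {\it A Foia\c s--Prodi inequality.} There exist $L,\kappa,N>0$ such that for
$u,v\in h^{s+\alpha}$ and $e=u-v$
\begin{equation}\label{FP}
\lan R(u)-R(v),e\ran_{s_0}-\gamma|e|^2_{s_0+\alpha}
\le L\Big(\frac{K(u)+K(v)}{4C_*}-1\Big)|e|^2_{s_0}+\kappa|\Pi_Ne|^2_{s_0}.
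\end{equation}
In the subcritical case take $L=\gamma/2$. Since $K(v)\ge|v|_s^{4q}$, Lemma~\ref{lD} bounds the
first term by $\frac L{4C_*}(K(u)+K(v))|e|_s^2+\kappa|e|^2_{s-\delta}$ for some $\kappa$. It
remains to choose $N$ with $\kappa N^{-2\delta}\le\gamma/2$.

In the critical case apply Lemma~\ref{lS} with two exponents $\frac14$ and $2q$ exponents
$r=1+(\alpha-\frac14)/q<d/2$. Their sum is $2q+2\alpha=qd-2$. By interpolation
$|v|_r^{2q}\le|v|_{1+\alpha}^{2-2\eta}|v|_1^{2q-2+2\eta}\le K(v)^{1-\eta}$ and
$|e|_{1/4}\le|e|_\alpha^\eta|e|_0^{1-\eta}$. So
$$
\lan R(u)-R(v),e\ran_0\le C\big(|u|_r^{2q}+|v|_r^{2q}\big)|e|^2_{1/4}
\le\frac\gamma2|e|_\alpha^2+C'\big(K(u)+K(v)\big)|e|_0^2 .
$$
Now \eqref{FP} holds with $L=\kappa=4C_*C'$ and $\gamma N^{2\alpha}\ge2L$.
\smallskip

\noindent{\bf Step 2.} {\it Stability.} For each $\eps>0$ there is $\eps_0\in(0,1]$ such that
\begin{equation}\label{stab}
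\sup_{T\ge0}\|\cD a(T;x)-\cD a(T;y)\|^*_{L,s_0}\le\eps\quad\text{if}\quad|x|_s,|y|_s\le\eps_0 .
\end{equation}
Indeed, let $v=a(\cdot;x)$ and let $\eps_1>0$ be small. Let $u$ solve \eqref{w} with $u(0)=y$ and
$$
g=-\kappa\chi_{\tau<\sigma}\Pi_N(u-v),\qquad
\sigma=\inf\{\tau:|u-v|_{s_0}\ge\eps_1e^{-L\tau/2}\}.
$$
Then $|g|_s\le1$ and $\int_0^\infty|B^{-1}g|_0^2\,d\tau\le C\eps_1^2$. By Lemma~\ref{lGir}, the laws
of $u$ and $a(\cdot;y)$ on $[0,T]$ differ by at most $C\eps_1$ in total variation, for any $T$.
So by Lemma~\ref{lA}, with probability at least $1-C/\Lambda-C\eps_1$ both
$\int_0^\tau K(u)\,dl$ and $\int_0^\tau K(v)\,dl$ are at most $C_*(\tau+\Lambda)$ for all $\tau\le T$.
On this event \eqref{FP} and Gronwall's lemma give
$$
|u-v|_{s_0}\le2\eps_0e^{L(\Lambda-\tau)/2},\qquad\tau\le\sigma\wedge T .
$$
If $2\eps_0e^{L\Lambda/2}<\eps_1$, this forces $\sigma>T$ and $|u(T)-v(T)|_{s_0}\le\eps_1$. So the
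distance in \eqref{stab} is at most $C(\eps_1+1/\Lambda)$. Choose $\eps_1$ and $\Lambda$, and then $\eps_0$.
\smallskip

\noindent{\bf Step 3.} {\it Recurrence.} Let $a^1,a^2$ be independent solutions, starting from
points $x,y$ of norm at most $M$. By \eqref{mom} there is $M_1$ such that
$\PP\{\max_i|a^i(\tau)|_s>M_1\}\le\eps$ for all $\tau$. By item 3) of Lemma~\ref{lA} and
Section~\ref{s21}, there are $T,c_1>0$ such that
$$
\PP\{|a(T;x')|_s\le\eps_0\}\ge c_1\quad\text{if}\quad|x'|_s\le M_1
$$
(the event occurs when $z$ is small on $[0,T]$). Let $\sigma$ be the first time of the form
$nT$ at which both $|a^i|_s\le\eps_0$, and let $\pi_n=\PP\{\sigma>nT\}$. By the Markov property
$\pi_{n+1}\le\pi_n-c_1^2(\pi_n-\eps)$, so $\pi_n\le\eps+(1-c_1^2)^n$. Applying \eqref{stab} at
time $\sigma$, we get $\|\cD a^1(\tau)-\cD a^2(\tau)\|^*_{L,s_0}\le\eps+2\pi_n$ for $\tau\ge nT$.
As $\eps$ is arbitrary,
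\begin{equation}\label{forget}
\sup_{|x|_s,|y|_s\le M}\|\cD a(\tau;x)-\cD a(\tau;y)\|^*_{L,s_0}\to0\quad\text{as}\quad\tau\to\infty .
\end{equation}

\noindent{\bf Step 4.} {\it End of the proof.} In the critical case write Duhamel's formula
on $[\tau-1,\tau]$. The norm of $e^{-t\Gamma}:h^s\to h^{s+\alpha}$ is at most $Ct^{-1/2}$. So by
\eqref{mom}, for $\tau\ge1$ and $|x|_s\le M$ the vector $a(\tau;x)$ is the sum of a vector with the law
$\cD z(1)$ and a vector which is bounded in probability in $h^{s+\alpha}$. Thus the laws of
$a(\tau;x)$ are tight in $h^s$. On the compact closure of this family the distances
$\|\cdot\|^*_{L,0}$ and $\|\cdot\|_{L,s}^*$ are uniformly equivalent. Hence in both cases
\eqref{forget} holds with $s$ in place of $s_0$.

By \eqref{forget}, \eqref{mom} and the Markov property,
$\|\cD a(\tau+t;0)-\cD a(\tau;0)\|_L^*\to0$ as $\tau\to\infty$, uniformly in $t\ge0$. So
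$\cD a(\tau;0)$ converges to a measure $\mu$. By \eqref{forget} the same is true for
$\cD a(\tau;x)$, uniformly for $|x|_s\le M$. The Feller property implies that $\mu$ is stationary,
and the convergence implies that it is the only stationary measure. By \eqref{mom},
$\lan U^n,\mu\ran<\infty$ for all $n$.

The rotations $\Phi_t$ commute with $\Gamma,B,R$ and preserve the law of $W$. So by uniqueness they
preserve $\mu$. Finally, any continuous curve in $h^s$ starting at $v_0$ solves \eqref{mild} with a
suitable continuous $z$, $z(0)=0$. By Section~\ref{s21} all measures $\cD a(1;v_0)$ have full
support, and hence so does $\mu$. \qed

\subsection{Proof of the proposition}\label{s42}
Under \eqref{low} we can afford a feedback whose strength grows with the solution. This makes
the contraction deterministic, whatever the degree of $R$. The passage from the resulting
gradient bound to a spectral gap and to the stability under perturbations is in the spirit of
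Hairer and Mattingly \cite{HM}.
\smallskip

\noindent{\bf Step 1.} {\it The feedback.} The function $V^{1/(2\ell)}$ is globally Lipschitz on $h^s$,
so $U(w+e)\le CU(w)$ if $|e|_s\le2$. For such $e$ and $Z=1+|w|_s$, Lemma~\ref{lD} gives
$$
\lan R(w+e)-R(w),e\ran_s\le\frac\gamma4|e|_s^2+CZ^{4q}|e|^2_{s-\delta}.
$$
If $C'$ is large, the modes with $|k|>C'Z^{2q/\delta}$ contribute at most $\frac\gamma4|e|_s^2$ to the last term.
For the other modes, by \eqref{low} and the choice of $\varkappa$,
$$
CZ^{4q}b_k^{-1}\le CZ^{4q}\exp(CZ^{1/(2\ell)})\le C_1U(w).
$$
Therefore
\begin{equation}\label{feed}
\lan R(w+e)-R(w)-C_1U(w)Be,e\ran_s\le\frac\gamma2|e|_s^2\qquad\text{if}\quad|e|_s\le2 .
\end{equation}

\noindent{\bf Step 2.} {\it Comparison of laws.} Let $w$ solve \eqref{w}, let $y$ be
$\cF_0$-measurable, and assume that
$$
D(\tau):=e^{-\gamma\tau/2}|y-w(0)|_s+\int_0^\tau|g|_s\,dl\le1\quad\text{for}\quad\tau\le T .
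$$
Define $u$ by
$$
du=\big(-\Gamma u+R(u)-C_1U(w)B(u-w)\big)d\tau+B\,dW,\qquad u(0)=y,
$$
and put $e=u-w$. By \eqref{feed}, $\frac d{d\tau}|e|_s^2\le-\gamma|e|_s^2+2|g|_s|e|_s$ as long as
$|e|_s\le2$. So $u$ exists on $[0,T]$, and there $|e|_s\le D$. Compare $\phi(w(T))$ with
$\phi(u(T))$ directly, and apply to $u$ Lemma~\ref{lGir} with $\psi=-C_1U(w)e$. Using
\eqref{mom} to bound the second moments of $\phi$, we get
\begin{equation}\label{comp}
\begin{split}
|\E\phi(w(T))-\E\,\fP_T\phi(y)|&\le[\phi]_U\,\E\big(U(w(T))^2D(T)\big)\\
&+C|\phi|_U\|U(w(0))\|_2\Big(\int_0^T\E\,U(w)^2D^2\,d\tau\Big)^{1/2},
\end{split}
\end{equation}
where $C$ does not depend on $T$.
\smallskip

\noindent{\bf Step 3.} {\it Spectral gap.} By \eqref{mom}, and by \eqref{comp} with $g=0$ and
non-random $w(0),y$,
\begin{equation}\label{LY}
|\fP_T\phi|_U\le C|\phi|_U,\qquad[\fP_T\phi]_U\le C|\phi|_U+Ce^{-\gamma T/2}[\phi]_U
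\qquad\forall\,T\ge0 .
\end{equation}
Let $S=\{\phi:\|\phi\|_U\le1,\ \lan\phi,\mu\ran=0\}$ and $\eps(T)=\sup_{\phi\in S}|\fP_T\phi|_U$.
We claim that $\eps(T)\to0$ as $T\to\infty$. Indeed, by \eqref{mom},
$|\fP_T\phi(x)|/U(x)\le Ce^{-cT}+C/U(x)$. This is small if $T$ and $M$ are large and
$|x|_s\ge M$. For $|x|_s\le M$ write $\phi=\vartheta\phi+(1-\vartheta)\phi$, where $\vartheta$ is a Lipschitz
cut-off with bounded support, equal to one on a large ball. The integrals of $(1-\vartheta)\phi$
against $\mu$ and $\cD a(T;x)$ are uniformly small, as the second moments of $U$ are bounded. The
functions $\vartheta\phi$, $\phi\in S$, are uniformly bounded and Lipschitz, so Theorem~\ref{t2}
applies to them. The claim follows.

Applying \eqref{LY} to $\fP_T\phi$, we get for $\phi\in S$ and large $T$
$$
\|\fP_{2T}\phi\|_U\le C\eps(T)+Ce^{-\gamma T/2}\le\tfrac12 .
$$
Iterating this inequality and using \eqref{LY} again, we obtain \eqref{gap}.
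\smallskip

\noindent{\bf Step 4.} {\it Perturbations.} Take points $\tau_0<\tau_1<\dots<\tau_J=\tau$ such that the
first step is at most one and the other steps equal one. Put
$\phi_j=\fP_{\tau-\tau_j}\phi-\lan\phi,\mu\ran$. The difference in \eqref{pert} equals
$$
\sum_{j=1}^J\Big(\E\phi_j(w(\tau_j))-\E\,\fP_{\tau_j-\tau_{j-1}}\phi_j(w(\tau_{j-1}))\Big).
$$
Apply \eqref{comp} on $[\tau_{j-1},\tau_j]$ with $y=w(\tau_{j-1})$. There $D\le1$,
$\|D\|_4\le\sup_{l\ge\tau_0}\||g(l)|_s\|_4$ and $\|U(w)\|_4\le C\|U(w(\tau_0))\|_4$. So by
\eqref{gap} the $j$-th term is bounded by $e^{-c(J-j)}$ times the right-hand side of \eqref{pert}.
Summation in $j$ completes the proof. \qed

\appendix
\section{A consequence of Girsanov's theorem}
The following bound is standard, cf.~\cite{BKS}. We assume that the equation is subcritical or critical.

\begin{lemma}\label{lGir}
Let $\psi$ be progressively measurable and $I=\E\int_0^T|\psi|_0^2\,d\tau<\infty$. Let $a$ solve
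\eqref{eff}, let $u$ solve on $[0,T]$ the same equation with the additional drift $B\psi$, and let
$u(0)=a(0)=y$ be $\cF_0$-measurable. Then for any real Borel function $F$ on $C([0,T],h^s)$
$$
|\E F(u)-\E F(a)|\le I^{1/2}\big(\E F(u)^2+\E F(a)^2\big)^{1/2},
$$
provided that the second moments are finite.
\end{lemma}
\begin{proof}
Put $\widetilde W=W+\int_0^\cdot\psi\,d\tau$. By \eqref{mild}, $u$ and $a$ are the images of
$(y,\widetilde W)$ and $(y,W)$ under the same measurable map. Let $\mu_1,\mu_2$ be the laws of these
pairs. Suppose first that $\int_0^T|\psi|_0^2\,d\tau$ is bounded. Girsanov's theorem gives a measure
${\bf Q}$, equal to $\PP$ on $\cF_0$, under which $(y,\widetilde W)$ has the law $\mu_2$, and
$\E\log(d\PP/d{\bf Q})=I/2$. So the entropy of $\mu_1$ relative to $\mu_2$ is at most $I/2$.
In the general case this follows by stopping $\psi$, since the entropy is weakly lower
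semicontinuous.

Let $p_1,p_2$ be the densities of $\cD u$ and $\cD a$ with respect to their sum. The relative entropy
does not increase under mappings, and it majorises the squared Hellinger distance. Hence
$\int(\sqrt{p_1}-\sqrt{p_2})^2\le I/2$. It remains to apply the Cauchy inequality to
$\int F(\sqrt{p_1}+\sqrt{p_2})(\sqrt{p_1}-\sqrt{p_2})$.
\end{proof}

\end{document}
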